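\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{example}[prop]{Example}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\lc}{\lambda_c}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Sharp long time asymptotics for non-linear\\ Kraichnan equations with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip
We study the stationary Kraichnan equation
$$H'(t)=\int_0^t k(u)H(u)H(t-u)\,\dd u,\qquad H(0)=1,$$
with a bounded kernel $k\ge0$. We find an exact equivalent of $H(t)$ whenever $k-k(\infty)$ is regularly varying of index $-a<0$. If $k(\infty)=0$, the correction to exponential growth is a constant for $a>2$ and is of order $1/(t\sqrt{k(t)})$ for $a<2$. If $k(\infty)>0$, it is of order $t^{-3/2}$ for $a>1/2$ and of order $(k(t)-k(\infty))/t$ for $a<1/2$. Both critical indices are treated. For arbitrary kernels, the growth is purely exponential if and only if $\int tk(t)\dd t<\infty$. These results extend a theorem of Guionnet and Mazza, and correct it in the range $1<a\le2$.

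\bigskip
\noindent{\bf Mathematics Subject Classification:} 45G10, 60K05, 46L54, 82B44.

\section{Introduction}

This article is about the growth of the solution to the non-linear Kraichnan equation
\begin{equation}\label{kr}
\partial_sH(s,t)=\int_t^sH(s,u)H(u,t)k(s,u)\,\dd u,\qquad H(t,t)=1,
\end{equation}
when the kernel $k$ relaxes slowly. Kraichnan \cite{Kr} introduced (\ref{kr}) as an approximation for randomly driven systems, and it has since found two exact interpretations. In free probability, $H(s,t)$ is the trace of the solution of $\partial_s{\bf X}_{s,t}=L_s{\bf X}_{s,t}$, ${\bf X}_{t,t}=1$, where $L$ is a semicircular process with covariance $k$ \cite{FB,NS}. In the Langevin dynamics of spherical spin glasses, $H$ is the response function up to an exponential factor, and $k$ is a polynomial in the correlation function \cite{BDG}. Correlations decay exponentially at high temperature \cite{DGM}. At the dynamical transition they are expected to reach their limit like a small power of time, which is the reason to consider slowly relaxing kernels.

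We shall work with stationary kernels $k(s,t)=k(s-t)$. Then $H(s,t)=H(s-t)$, and (\ref{kr}) reads
\begin{equation}\label{st}
H'=(kH)*H,\qquad H(0)=1,
\end{equation}
where $*$ is convolution on $[0,\infty)$.

\medskip
\noindent{\bf Hypothesis:} $k:[0,\infty)\to[0,\infty)$ is bounded, measurable, and not zero almost everywhere. We call $k$ a \emph{covariance} if moreover $t\mapsto k(|t|)$ is continuous and positive definite.
\medskip

The solution is obtained by Picard iteration. It is $C^1$, non-decreasing, and at most $\exp(2\|k\|_\infty^{1/2}t)$, see \cite[Section 2]{GM}. Let $\lc$ be the abscissa of convergence of its Laplace transform. Our object of study is the correction to exponential growth,
$$G(t)=e^{-\lc t}H(t).$$

To our knowledge, the best earlier result on $G$ is the main theorem of Guionnet and Mazza \cite[Theorem 1.1]{GM} (we refer to the arXiv version). It has two parts. If $k(t)=O(t^{-a})$ with $a>1$, it states that $G(t)\to1/(2A)$, where $A=1+\int_0^\infty tkG\,\dd t$. If $k(t)=c+O(1/t)$ with $c>0$, it states that $t^{3/2}G(t)$ has a positive limit. We locate the exact frontier of each of these laws, and find what replaces them beyond it.

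We write $\varphi\in RV_\alpha$ if $\varphi$ is positive for large $t$ and $\varphi(xt)/\varphi(t)\to x^\alpha$ as $t\to\infty$, for all $x>0$. No monotonicity or smoothness is implied.

\begin{theo}\label{van}
1) For every $k$, $G(t)$ converges as $t\to\infty$. The limit is positive if and only if $\int_0^\infty tk(t)\dd t<\infty$, and it is then $1/A$, with $A=1+\int_0^\infty tkG\,\dd t$.

2) If $k\in RV_{-a}$ with $0<a<2$, then
$$G(t)\sim\sqrt{\frac{a}{2\pi}\sin\frac{\pi a}2}\ \frac1{t\sqrt{k(t)}}.$$

3) If $k\in RV_{-2}$ and $\int_0^\infty tk(t)\dd t=\infty$, then
$$G(t)\sim\Big(2\int_0^tuk(u)\,\dd u\Big)^{-1/2}.$$
\end{theo}

Thus the first statement of \cite{GM} holds for $a>2$, with $1/A$ in place of $1/(2A)$. It fails for $1<a\le2$: for the covariance $(1+t)^{-a}$, $G$ tends to zero.

\begin{theo}\label{non}
Let $k=c+k_1$ with $c>0$ and $k_1(t)\to0$. Put $\omega(t)=\sup_{u\ge t}|k_1(u)|$.

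1) Assume that $\int_1^\infty\omega(t)t^{-1/2}\dd t<\infty$, and either that $k$ is a covariance or that $k_1(t)\ge0$ for large $t$. Then $D=1+\int_0^\infty tk_1G\,\dd t$ belongs to $(0,\infty)$ and
$$G(t)\sim\frac{\sqrt D}{2\sqrt\pi\,c^{3/4}}\ t^{-3/2}.$$
Conversely, if $k_1(t)\ge0$ for large $t$ and $t^{3/2}G(t)$ has a limit in $(0,\infty)$, then $\int_1^\infty k_1(t)t^{-1/2}\dd t<\infty$.

2) If $k_1\in RV_{-a}$ with $0<a<1/2$, then
$$G(t)\sim\frac{\Gamma(1-2a)}{\Gamma(1-a)^2}\ \frac{a\,k_1(t)}{2c^{3/2}\,t}.$$

3) If $k_1\in RV_{-1/2}$ and $\int_1^\infty k_1(t)t^{-1/2}\dd t=\infty$, then
$$G(t)\sim\frac{t^{-3/2}}{8\pi c^{3/2}}\int_1^t\frac{k_1(u)}{\sqrt u}\,\dd u.$$
\end{theo}

For non-increasing kernels, the $t^{-3/2}$ law therefore holds if and only if $\int_1^\infty k_1t^{-1/2}\dd t<\infty$. The positivity assumption in part 1) cannot be dropped, even when $k_1=O(1/t)$, see Example \ref{ex1}.

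Together, the two theorems cover every kernel with $k-c\in RV_{-a}$, $c\ge0$, $a>0$. For the covariances $c+(1+t)^{-a}$, the order of $G(t)$ is as follows.
$$\begin{array}{c|ccc}
 &a<p&a=p&a>p\\ \hline
c=0,\ p=2&t^{a/2-1}&(\log t)^{-1/2}&1\\
c>0,\ p=1/2&t^{-1-a}&t^{-3/2}\log t&t^{-3/2}
\end{array}$$
At the endpoint $a=0$ we assume monotonicity and obtain only integrated asymptotics. These cannot be differentiated in general, see Example \ref{ex2}.

\begin{theo}\label{slow}
Let $k=c+k_1$ with $c\ge0$, where $k_1\in RV_0$ is non-increasing for large $t$ and tends to zero. Then
$$\int_0^tG\sim\frac1{\sqrt{k(t)}}\quad\mbox{if }c=0,\qquad\qquad \int_t^\infty G\sim\frac{k_1(t)}{2c^{3/2}}\quad\mbox{if }c>0.$$
\end{theo}

Non-stationary kernels are not considered here.

\medskip
Let us say what is borrowed. The exponents and constants can be guessed by inserting a power law in the equation, as is customary in physics for Dyson equations of this type, see for instance \cite{Se}. The ratio of Gamma functions in Theorem \ref{non} is familiar from mode coupling theory \cite{Go}. The difficulty is to prove that $G$ is regularly varying at all.

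We view $G$ as a $p$-function in the sense of Kingman \cite{Ki}, whose jump density $kG$ depends on $G$ itself. Renewal structures are used in a related way for polaron and spin-boson models, see \cite{HP} and the references there. Regular variation of the Laplace transform comes from a maximum principle, applied at points chosen as in the method of P\'olya peaks \cite[Section 2.5]{BGT}. This is the main new step. To return to $G$, we adapt the proof of the strong renewal theorem \cite{Do,CD}. The local bound on the jump density that this theorem needs is not known in advance, and we obtain it by a bootstrap.

\medskip
Section \ref{s.ren} sets up the renewal description. Section \ref{s.lap} deals with the Laplace transform. The three theorems are proved in Section \ref{s.asy}. We use freely the standard facts on regular variation in \cite[Chapter 1]{BGT}: uniform convergence, Potter's bounds, Karamata's integral and Tauberian theorems, and the monotone density theorem. We write $\hat\varphi(z)=\int_0^\infty e^{-zt}\varphi(t)\dd t$ and $\bar\varphi(t)=\int_t^\infty\varphi$. The letter $C$ denotes a positive constant which may change from line to line.

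\section{Description of $G$ by renewal equations}\label{s.ren}

\subsection{The basic identities}

Put $\mu=kG$, $f(t)=tG(t)$ and $G_2=G*G$. By (\ref{st}),
\begin{equation}\label{eqG}
G'=-\lc G+\mu*G,\qquad\quad \frac1{\hat G(z)}=z+\lc-\hat\mu(z)\quad(z>0).
\end{equation}
Letting $z\downarrow0$ gives
$$q:=\lc-\int_0^\infty\mu=\frac1{\hat G(0)}\ge0.$$
In particular $\lc>0$. Since $1/\hat G=z+q+z\hat{\bar\mu}$, we have $G+G*(q+\bar\mu)=1$, so $0<G\le1$. Equation (\ref{eqG}) is equivalent to the renewal equation
\begin{equation}\label{ren}
G=e_0+\rho_0*G,\qquad e_0(t)=e^{-\lc t},\quad\rho_0=e_0*\mu,
\end{equation}
where $\rho_0$ has mass $1-q/\lc$. Differentiating (\ref{eqG}) in $z$ gives
\begin{equation}\label{eqf}
f=G_2+G_2*(kf).
\end{equation}

\begin{lem}\label{crit}
If $k(t)\to c\ge0$, then $\hat G(0)=c^{-1/2}$, with the convention $0^{-1/2}=\infty$.
\end{lem}
\prf Suppose first that $g=\hat G(0)<c^{-1/2}$. Pick $c'>c$ with $c'g^2<1$. Then
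$$\lc-\int_0^\infty(k-c')G=\frac1g+c'g>2\sqrt{c'}.$$
Put $G_\e(t)=e^{\e t}G(t)$ and $x(T)=\int_0^TG_\e$. Choose $T_0$ large and then $\e>0$ small, so that $k\le c'$ on $[T_0,\infty)$, $x(T_0)<c'^{-1/2}$, and
$$\Lambda:=\lc-\e-\int_0^{T_0}(k-c')G_\e>2\sqrt{c'}.$$
Integrating $G_\e'=-(\lc-\e)G_\e+(kG_\e)*G_\e$, we get for $T\ge T_0$
$$0<G_\e(T)\le1-(\lc-\e)x(T)+x(T)\int_0^TkG_\e\le1-\Lambda x(T)+c'x(T)^2.$$
The last polynomial is negative at $c'^{-1/2}$. By continuity, $x(T)<c'^{-1/2}$ for all $T$. Thus $\hat H(\lc-\e)<\infty$, contrary to the definition of $\lc$.

Now let $0<c''<c$, with $k\ge c''$ on $[T_0,\infty)$, and put $f_1=f1_{[T_0,\infty)}$. By (\ref{eqf}), $f_1\ge c''G_2*f_1$. Since $0<\hat f_1(z)<\infty$ for $z>0$, we obtain $c''\hat G(z)^2\le1$. Let $z\downarrow0$ and $c''\uparrow c$.
\fin

Whenever $k\to c\ge0$, we set $k_1=k-c$ and
$$\Psi(z)=z+\int_0^\infty(1-e^{-zt})k_1G\,\dd t,\qquad \kappa(z)=\hat G(z)^{-2}-c.$$
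The function $k_1G$ is integrable, since $\mu$ is, and since $G$ is when $c>0$. By (\ref{eqG}) and Lemma \ref{crit},
\begin{equation}\label{psi}
\Psi=\frac1{\hat G}+c\hat G-2\sqrt c=\frac{(1-\sqrt c\,\hat G)^2}{\hat G}.
\end{equation}
Hence $\kappa(0+)=0$ and, as $z\downarrow0$,
\begin{equation}\label{pb}
\kappa(z)\sim b\,\Psi(z)^p,\qquad(p,b)=\begin{cases}(2,1)&\mbox{if }c=0,\\ (\frac12,2c^{3/4})&\mbox{if }c>0.\end{cases}
\end{equation}
The function $R=\sum_{n\ge1}c^{n-1}G_2^{*n}$ is non-negative and has Laplace transform $1/\kappa$. Differentiating (\ref{psi}) gives
\begin{equation}\label{key}
\kappa\hat f=\Psi'=1+\widehat{k_1f},\qquad\mbox{that is}\qquad f=R+R*(k_1f).
\end{equation}
When $c>0$, $\rho=cG_2$ is a probability density and $cR=\sum_{n\ge1}\rho^{*n}$ is its renewal density.

If $k_1\ge0$ everywhere, then $\Psi'\ge1$. The next lemma replaces this bound when $k_1$ changes sign.

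\begin{lem}\label{nondeg}
Let $k\to c>0$. Assume either that $k_1(t)\ge0$ for large $t$, or that $k$ is a covariance and $\int_0^\infty\omega^2<\infty$. Then $\inf_{z>0}\Psi'(z)>0$.
\end{lem}
\prf Choose $T_0$ so that on $[T_0,\infty)$ we have $k\ge c$ in the first case, and $k\ge c/2$ in the second. Let $\tilde k$ equal $c$ on $[0,T_0)$ and $k$ elsewhere, and let $\tilde f\ge0$ solve the linear equation $\tilde f=G_2+G_2*(\tilde k\tilde f)$. As $H*H$ is non-decreasing, $G_2(t-u)\le e^{\lc u}G_2(t)$. Therefore $\tilde f\le CG_2+G_2*(k\tilde f)$, and $\tilde f\le Cf$ by (\ref{eqf}) and Gronwall's lemma. Since $\Psi'=\hat f/\hat R$, it suffices to bound $\hat{\tilde f}/\hat R$ from below. In the first case $\tilde f\ge R$, and we are done.

In the second case, fix $z>0$ and put $r=\hat\rho(z)<1$. Let $(S_i)$ be a random walk with step density $e^{-zt}\rho(t)/r$, and let $N\ge1$ be independent of it, with $\PP(N>i)=r^i$. Iterating the equation for $\tilde f$ and using Jensen's inequality,
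$$\frac{\hat{\tilde f}(z)}{\hat R(z)}=\E\prod_{1\le i<N}\frac{\tilde k(S_i)}c\ge\exp\Big(c\int_0^\infty e^{-zt}R(t)\log\frac{\tilde k(t)}c\,\dd t\Big).$$
We use $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. The integrals $\int_n^{n+1}R$ are bounded because $cR$ is a renewal density, so $\int Rk_1^2<\infty$. The exponent is thus at least $\int e^{-zt}Rk_1\,\dd t-C$.

By Bochner's theorem, $k$ is the cosine transform of a positive measure. The atom of this measure at the origin is the Ces\`aro mean $c$ of $k$. So $k_1(t)=\int\cos(\xi t)F(\dd\xi)$ with $F\ge0$ of mass $k_1(0)$. As $\Re\frac w{1-w}\ge-\frac12$ for $|w|<1$,
$$c\int_0^\infty e^{-zt}Rk_1\,\dd t=\int\Re\frac{\hat\rho(z+i\xi)}{1-\hat\rho(z+i\xi)}\,F(\dd\xi)\ge-\frac{k_1(0)}2,$$
which gives the required bound.
\fin

\subsection{A local renewal estimate}

The following lemma comes from the usual proof of the strong renewal theorem \cite{Do,CD}. We need it for densities, and with the dependence on the local size of the step density displayed.

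\begin{lem}\label{srt}
Let $\rho$ be a bounded continuous probability density on $[0,\infty)$ with $\bar\rho\in RV_{-\beta}$, $0<\beta<1$, and let $u=\sum_{n\ge1}\rho^{*n}$. There is $\varepsilon\in(0,1)$ such that, with $\rho^\sharp(t)=\sup_{[\varepsilon t,t]}\rho$,
$$u(t)=\frac{\sin\pi\beta}{\pi t\bar\rho(t)}+o\Big(\frac1{t\bar\rho(t)}+\frac{\rho^\sharp(t)}{\bar\rho(t)^2}\Big),\qquad t\to\infty.$$
\end{lem}
\prf Let $N=1/\bar\rho(t)$, and take $d_n>0$ with $n\bar\rho(d_n)\to1$, so that $d_n$ is regularly varying of index $1/\beta$. Let $\varphi$ be the stable density with $\hat\varphi(z)=\exp(-\Gamma(1-\beta)z^\beta)$. Gnedenko's local limit theorem for bounded densities \cite[Theorem 4.3.1]{IL} states that $d_n\rho^{*n}(d_nx)\to\varphi(x)$ uniformly in $x$. In particular $\rho^{*n}\le C/d_n$. For fixed $\delta\in(0,1)$, Riemann sums and Potter's bounds give
$$\frac tN\sum_{n>\delta N}\rho^{*n}(t)\longrightarrow\int_\delta^\infty x^{-1/\beta}\varphi(x^{-1/\beta})\,\dd x.$$
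As $\delta\to0$, the right side tends to $\beta\int y^{-\beta}\varphi(y)\dd y=\pi^{-1}\sin\pi\beta$.

Now let $n\le\delta N$. Fix an integer $j>1/\beta$, and put $\varepsilon=1/(4j)$ and $\rho_1=\rho1_{[0,\varepsilon t)}$. Then
$$\rho^{*n}(t)\le n\rho^\sharp(t)+\rho_1^{*n}(t).$$
Let $(S_i)$ be the random walk with step density $\rho$. By Markov's inequality and Karamata's theorem,
$$\PP(S_n\ge\varepsilon t)\le\frac{n\,\E[S_1\wedge\varepsilon t]}{\varepsilon t}\le\frac{Cn}N.$$
A walk with steps less than $\varepsilon t$ that reaches $t/2$ within $n$ steps has made $j$ successive advances of at least $\varepsilon t$. By the strong Markov property, this has probability at most $C(n/N)^j$.

We have $\rho_1(t)=0$. For $n\ge2$, split the $n$ steps into two halves. One half must sum to at least $t/2$, and the other has density at most $C/d_n$. So $\rho_1^{*n}(t)\le C(n/N)^j/d_n\le C/t$, because $n^j/d_n$ is regularly varying of positive index. Altogether
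$$\sum_{n\le\delta N}\rho^{*n}(t)\le\delta^2N^2\rho^\sharp(t)+C\delta N/t,$$
with $C$ independent of $\delta$. Let $\delta\to0$.
\fin

\section{Regular variation of the Laplace transform}\label{s.lap}

In this section we assume, with $p$ as in (\ref{pb}), that
\begin{equation}\label{long}
k_1\to0,\qquad k_1\in RV_{-a},\qquad 0\le a\le p,\qquad\int_1^\infty t^{p-1}k_1(t)\,\dd t=\infty,
\end{equation}
and we put $\gamma=a/p$. Limits in $z$ are taken as $z\downarrow0$.

First, $\Psi'(z)\to\infty$. Indeed, by (\ref{key}), monotone convergence and Lemma \ref{nondeg}, $\Psi'$ has a limit $1+\int k_1f$ in $(0,\infty]$. If it were finite, (\ref{pb}) and (\ref{key}) would give $\hat f(z)\sim Cz^{-p}$, and so $\int_0^tf\sim Ct^p$. Then $\int_t^{2t}k_1f\asymp t^pk_1(t)$, and $\int k_1f=\infty$ by (\ref{long}), a contradiction.

Choose a positive function $\ell\sim k_1$. If $a>0$, we take $\ell$ of class $C^1$ with $t\ell'(t)/\ell(t)\to-a$, see \cite[Theorem 1.8.2]{BGT}. If $a=0$, we take $\ell=k_1$. Fix $T_0$ so large that on $[T_0,\infty)$ we have $\ell/2\le k_1\le2\ell$, and $\ell$ is locally bounded away from zero. Define
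$$\nu_1(\dd t)=k_1f1_{[T_0,\infty)}\,\dd t,\qquad\psi(z)=\int\frac{1-e^{-zt}}t\,\nu_1(\dd t).$$
The function $\psi$ is increasing and strictly concave, with $\psi(0)=0$. Since $\Psi'-\psi'$ is bounded, $\psi'\sim\Psi'$ and $\psi\sim\Psi$. Also $\hat f=\Psi'/\kappa\to\infty$, so bounded times are negligible in $\hat f$. Hence (\ref{key}) becomes
\begin{equation}\label{closed}
\int e^{-zt}\,\frac{\nu_1(\dd t)}{\ell(t)}\sim\frac{\psi'(z)}{b\,\psi(z)^p}.
\end{equation}

\subsection{A maximum principle}

\begin{prop}\label{rigid}
Assume (\ref{long}) with $a>0$. Then $z\Psi'(z)/\Psi(z)\to\gamma$. In particular, $\Psi$ and $\Psi'$ are regularly varying at zero, of indices $\gamma$ and $\gamma-1$. Moreover
$$\kappa(z)\sim\frac{\Gamma(1-\gamma)}{\Gamma(1-\gamma+a)}\,k_1(1/z)\quad\mbox{if }\gamma<1,\qquad\quad k_1(1/z)=o(\kappa(z))\quad\mbox{if }\gamma=1.$$
\end{prop}

The idea is the following. For a pure power $\ell$, the functions $\psi(z)=C(z+s)^\gamma$ solve (\ref{closed}) for one value of $C$ and all $s\ge0$. We define a local amplitude $\theta(z)$ by matching $\psi$ to first order with a function of this form. At an extremum of $\theta$, this function is a barrier for $\psi$, and (\ref{closed}) then bounds $\theta$.

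\medskip
\prf {\it Step 1: rescaling.} Put $\sigma=\sigma(z)=\psi(z)/\psi'(z)$. This function is increasing, satisfies $\sigma(z)\ge z$, and tends to zero. Let $X_z=\sigma\tau$, where $\tau$ has law $e^{-zt}\nu_1(\dd t)/\psi'(z)$. For $w>0$, the function $\phi_w(x)=(1-e^{-wx})/x$ extends continuously to $[0,\infty]$, and
\begin{equation}\label{phi}
\frac{\psi(z+w\sigma)}{\psi(z)}=1+\E\phi_w(X_z).
\end{equation}
Define
$$\theta(z)=\frac{b\,\psi(z)^p}{\ell(1/\sigma)},\qquad r_z(x)=\frac{\ell(1/\sigma)}{\ell(x/\sigma)}.$$
Then $r_z(x)\to x^a$ locally uniformly on $(0,\infty)$. For each $\e>0$ and $x\ge T_0\sigma$, Potter's bounds place $r_z(x)$ between constant multiples of $\min(x^{a-\e},x^{a+\e})$ and $\max(x^{a-\e},x^{a+\e})$. Relation (\ref{closed}) says that
\begin{equation}\label{E1}
\theta(z)\,\E r_z(X_z)\to1.
\end{equation}

When $a\ge1$, and hence $c=0$, we also use $Y_z=\sigma\tau'$, where $\tau'$ has law $e^{-zt}G(t)\dd t/\hat G(z)$. Here $\hat G=1/\Psi$, so
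\begin{equation}\label{Y}
\E Y_z\to1,\qquad\E e^{-wY_z}=\frac{\Psi(z)}{\Psi(z+w\sigma)}.
\end{equation}
Since $G\,\dd t=\nu_1(\dd t)/(tk_1)$ on $[T_0,\infty)$, for every interval $I$ bounded away from zero we have
\begin{equation}\label{E2}
\PP(Y_z\in I)=(1+o(1))\,\theta(z)\,\E\big[r_z(X_z)/X_z;\ X_z\in I\big].
\end{equation}

For $0<g<1$, let $Z_g$ be a Gamma variable of shape $1-g$ and rate $g$. Then
$$1+\E\phi_w(Z_g)=(1+w/g)^g,\qquad\E Z_g^s=g^{-s}\frac{\Gamma(1-g+s)}{\Gamma(1-g)}.$$
Put $\theta_*=1/\E Z_\gamma^a$ if $\gamma<1$, and $\theta_*=\infty$ if $\gamma=1$. Set $s=a$ if $a<1$, and $s=a-1$ if $a\ge1$. In the latter case $a=2\gamma$, and $\E Z_\gamma^{a-1}=\E Z_\gamma^a$ when $\gamma<1$. So in all cases
\begin{equation}\label{lim}
\E Z_g^s\to1/\theta_*\qquad\mbox{as }g\to\gamma.
\end{equation}

Finally, for $0<v<1$, scaling gives $x^v=C_v\int_0^\infty(w-\phi_w(x))w^{-2-v}\dd w$ on $[0,\infty]$, with $C_v>0$. So for $[0,\infty]$-valued variables $X$ and $Z$,
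\begin{equation}\label{order}
\E\phi_w(X)\ge\E\phi_w(Z)\ \mbox{ for all }w>0\quad\Longrightarrow\quad\E X^v\le\E Z^v\ \mbox{ for }0<v\le1,
\end{equation}
the case $v=1$ following by letting $v\uparrow1$.

\medskip
{\it Step 2: $\liminf\theta\ge\theta_*$.} Suppose that $\theta(y_n)\le\theta_0<\theta_*$ for some $y_n\to0$. Fix $g\in(0,\gamma)$, and $\e\in(0,a)$ with $(p+\e)/(a-\e)\le1/g$. Take $z_0$ such that $|t\ell'/\ell+a|\le\e$ for $t\ge1/\sigma(z_0)$.

Let $z_n$ minimize $\theta\psi^\e$ on $[y_n,z_0]$, and put $\sigma_n=\sigma(z_n)$. Then $\theta(z_n)\le\theta_0$. Also $z_n\to0$, because the minimum tends to zero. For $z\in[z_n,z_0]$, minimality gives
$$\Big(\frac{\psi(z)}{\psi(z_n)}\Big)^{p+\e}\ge\frac{\ell(1/\sigma(z))}{\ell(1/\sigma_n)}\ge\Big(\frac{\sigma(z)}{\sigma_n}\Big)^{a-\e}.$$
The function $V(w)=\psi(z_n+w\sigma_n)/\psi(z_n)$ therefore satisfies
$$V'=V\sigma_n/\sigma(z_n+w\sigma_n)\ge V^{1-1/g},\qquad V(0)=1.$$
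Hence
\begin{equation}\label{barrier}
V(w)\ge(1+w/g)^g\qquad\mbox{for }0\le w\le(z_0-z_n)/\sigma_n,
\end{equation}
and the right endpoint tends to infinity. By (\ref{phi}), $\E\phi_w(X_{z_n})\ge\E\phi_w(Z_g)$ on this range. Comparing the terms of order $w^2$ at $w=0$ gives $\E X_{z_n}\le\E Z_g$. Along a subsequence, $X_{z_n}$ thus converges in law to a finite variable $X$, and (\ref{order}) applies to $X$ and $Z_g$.

If $a<1$, Potter's bounds and the bound on $\E X_{z_n}$ make $r_{z_n}(X_{z_n})$ uniformly integrable. So (\ref{E1}) yields $1\le\theta_0\E X^a\le\theta_0\E Z_g^s$.

If $a\ge1$, then (\ref{Y}) and (\ref{barrier}) give $\limsup_n\E e^{-wY_{z_n}}\le(1+w/g)^{-g}$ for each $w$. Together with $\E Y_{z_n}\to1$, this shows that $(Y_{z_n})$ is tight in $(0,\infty)$. For a compact interval $I\subset(0,\infty)$, (\ref{E2}) gives
$$\limsup_n\PP(Y_{z_n}\in I)\le\theta_0\E[X^{a-1};X\in I]\le\theta_0\E Z_g^s.$$
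The last inequality is (\ref{order}) if $a>1$, and is trivial if $a=1$. By tightness we obtain $1\le\theta_0\E Z_g^s$ again.

In both cases, letting $g\uparrow\gamma$ in (\ref{lim}) contradicts $\theta_0<\theta_*$.

\medskip
{\it Step 3: $\limsup\theta\le\theta_*$ when $\gamma<1$.} Suppose that $\theta(y_n)\ge\theta_0>\theta_*$ for some $y_n\to0$. Fix $g\in(\gamma,1)$, and $\e>0$ with $(p-\e)/(a+\e)\ge1/g$. Choose $z_0$ as before, and let $z_n$ maximize $\theta\psi^{-\e}$ on $[y_n,z_0]$. Then $\theta(z_n)\ge\theta_0$ and $z_n\to0$. For $z\in[z_n,z_0]$ we now have
$$(\psi(z)/\psi(z_n))^{p-\e}\le(\sigma(z)/\sigma(z_n))^{a+\e},$$
so (\ref{barrier}) holds with the inequality reversed. Along a subsequence, $X_{z_n}$ converges in law on $[0,\infty]$ to some $X$, with $\E\phi_w(X)\le\E\phi_w(Z_g)$ for all $w$. By (\ref{order}), $\E X^v\ge\E Z_g^v$ for $0<v\le1$.

If $a\le1$, Fatou's lemma in (\ref{E1}) gives $1\ge\theta_0\E Z_g^a$. If $a>1$, we apply Fatou's lemma in (\ref{E2}) with $I=(\eta,\infty)$ and let $\eta\to0$, which gives $1\ge\theta_0\E Z_g^{a-1}$. As $g\downarrow\gamma$, both inequalities contradict $\theta_0>\theta_*$.

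\medskip
{\it Step 4: conclusion.} Let $\gamma<1$. We have shown that $b\psi^p\sim\theta_*\ell(1/\sigma)$. So $\sigma$, as a function of $\psi$, is regularly varying at zero with index $1/\gamma$. Since $\dd z=\sigma\,\dd\psi/\psi$, Karamata's theorem gives $z\sim\gamma\sigma(z)$. This is the first assertion. It follows that $\kappa(z)\sim\theta_*\gamma^{-a}\ell(1/z)$, which is the second.

Let $\gamma=1$. Then $\theta\to\infty$, so $X_z\to0$ in probability by (\ref{E1}). Since $\sigma\ge z$,
$$1\ge\psi'(2z)/\psi'(z)=\E e^{-zX_z/\sigma}\ge\E e^{-X_z}\to1.$$
The monotone function $\psi'$ is thus slowly varying, and $\sigma(z)\sim z$. Now $\theta\to\infty$ means that $k_1(1/z)=o(\kappa(z))$.
\fin

\subsection{The slowly varying case}

\begin{prop}\label{rigid0}
Under the assumptions of Theorem \ref{slow}, $\kappa(z)\sim k_1(1/z)$.
\end{prop}
\prf Condition (\ref{long}) holds with $a=0$, and we may assume that $\ell$ is non-increasing on $[T_0,\infty)$. We show that $h(z)=b\psi(z)^p/\ell(1/z)$ tends to $1$.

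Fix $\eta\in(0,1)$ and $K>16/\eta^2$. Let $y<z$ be related by $\psi(z)=(1+\eta)\psi(y)$, so that they tend to zero together. The measure $\pi(\dd t)=(e^{-yt}-e^{-zt})\nu_1(\dd t)/t$ has mass $\eta\psi(y)$. Integrating (\ref{closed}) over $[y,z]$ gives
\begin{equation}\label{sand}
(1-o(1))\frac{\eta\psi(y)}{b\psi(z)^p}\le\int\frac{\pi(\dd t)}{\ell(t)}\le(1+o(1))\frac{\eta\psi(y)}{b\psi(y)^p}.
\end{equation}
Split the integral at $K/y$, and use $1/\ell(t)\le2yt/\ell(1/y)$ for $t\ge1/y$. This gives
$$\int\frac{\pi(\dd t)}{\ell(t)}\le\frac{\eta\psi(y)}{\ell(K/y)}+\frac{2\psi(y)}{\ell(1/y)}\sup_{x\ge K}\frac x{e^x-1}.$$
With the left half of (\ref{sand}), letting $y\to0$, $K\to\infty$ and $\eta\to0$ in turn, we get $\liminf h\ge1$.

For the upper bound, note that
$$\pi([0,1/(Kz)])\le z\,\nu_1([0,1/(Kz)])\le2\psi(Kz)/K.$$
If $\psi(Kz)\le\sqrt K\psi(z)$, the integral in (\ref{sand}) is therefore at least $(\eta-4K^{-1/2})\psi(y)/\ell(1/(Kz))$. In that case
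$$h(z)\le L+o(1),\qquad L=\frac{\eta(1+\eta)^p}{\eta-4K^{-1/2}}.$$
Otherwise $h(z)\le(1+o(1))K^{-p/2}h(Kz)\le h(Kz)/2$, for $K$ large and $z$ small. So for all small $z$ we have $h(z)\le\max(L+\eta,h(Kz)/2)$. Iteration gives $\limsup h\le L+\eta$. Let $K\to\infty$ and then $\eta\to0$.
\fin

\section{Asymptotic behaviour of $H$}\label{s.asy}

\subsection{Vanishing covariances}

\noindent{\bf Proof of Theorem \ref{van}, part 1).} If $q>0$, the renewal equation (\ref{ren}) is defective and $G\to0$. If $q=0$, then $\rho_0$ is a probability density with mean $A/\lc\le\infty$, and the key renewal theorem \cite[Section XI.1]{Fe} gives $G\to1/A$. If the limit is positive, then $A<\infty$ and $\inf G>0$, so $\int tk\,\dd t<\infty$.

Conversely, let $\int tk\,\dd t<\infty$. Then $A<\infty$ because $G\le1$, and we only have to show that $q=0$. Suppose that $q>0$. With $G_\e=e^{\e t}G$, we can choose $T_0$ and then $\e>0$ such that
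$$\int_0^{T_0}kG_\e+\int_{T_0}^\infty k<\lc-\e.$$
We have $G_\e(0)=1$ and $G_\e'(0)<0$. At a first time $T>0$ with $G_\e(T)=1$, we would have $G_\e'(T)\le-(\lc-\e)+\int_0^TkG_\e<0$, which is impossible. So $G_\e\le1$, contrary to the definition of $\lc$.
\fin

In parts 2) and 3), (\ref{long}) holds with $c=0$. Thus $q=0$, $\kappa=\Psi^2$, and
\begin{equation}\label{tail0}
1-\hat\rho_0(z)=\frac{\Psi(z)}{z+\lc}.
\end{equation}

\noindent{\bf Proof of part 2).} Here $\gamma=a/2\in(0,1)$. By Proposition \ref{rigid} and (\ref{tail0}),
$$\Psi(1/t)^2\sim\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}k(t),\qquad\bar\rho_0(t)\sim\frac{\Psi(1/t)}{\lc\Gamma(1-\gamma)}.$$
The function $G_*(t)=1/(\Gamma(\gamma)t\Psi(1/t))$ is regularly varying, and is equivalent to the expression in the theorem. Put $M(t)=\sup_{1\le s\le t}G(s)/G_*(s)$, which is finite, positive and non-decreasing. Since $\rho_0=e_0*(kG)$ and $e_0$ decays exponentially,
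$$\rho_0^\sharp(t)\le CM(t)k(t)G_*(t)\le CM(t)\bar\rho_0(t)^2G_*(t).$$
By Lemma \ref{srt}, the renewal density $u_0$ of $\rho_0$ satisfies $u_0(t)=\lc G_*(t)(1+o(M(t)))$. By (\ref{ren}), $G=e_0+e_0*u_0$. Hence
$$G(t)/G_*(t)=1+o(M(t)).$$
This gives $M(t)\le C+M(t)/2$ for all $t\ge1$. So $M$ is bounded, and $G\sim G_*$.
\fin

\noindent{\bf Proof of part 3).} By Proposition \ref{rigid}, $\Psi'$ is slowly varying and $\Psi(z)\sim z\Psi'(z)$. Put $m(t)=1+\int_0^tkf$. Karamata's Tauberian theorem gives
$$m(t)\sim\Psi'(1/t)\to\infty,\qquad\int_0^tG\sim\frac t{m(t)},\qquad\int_0^t\bar\rho_0\sim\frac{m(t)}\lc.$$
Replacing $k$ by $\ell$ and integrating by parts, we obtain $\bar\mu(t)\sim tk(t)/m(t)$. So $\bar\rho_0=e_0+e_0*\bar\mu\sim\bar\mu/\lc$ belongs to $RV_{-1}$.

For a non-arithmetic law with infinite mean and tail $\bar\rho_0\in RV_{-1}$, Erickson's theorem \cite[Theorem 1]{Er} states that the renewal measure $U$ satisfies $U((t,t+h])\sim h/\int_0^t\bar\rho_0$ for every $h>0$. As $G=e_0*U$ and $m$ is slowly varying, approximating $e_0$ by step functions gives $G(t)\sim1/m(t)$. Finally $(m^2)'=2m\,tkG\sim2tk(t)$, so $m(t)^2\sim2\int_0^tuk(u)\dd u$.
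\fin

\subsection{Covariances with non zero limit}

The three parts of Theorem \ref{non} share the following passage from $\kappa$ to $G$.

\begin{prop}\label{local}
Let $k\to c>0$. Assume that $z\Psi'(z)/\Psi(z)\to2\beta\in(0,1]$ and that $k_1(t)=O(\kappa(1/t))$. Assume also either that $\int|k_1|f<\infty$ and $\Psi'(0+)>0$, or that $k_1(t)\ge0$ for large $t$ and $\Psi'(0+)=\infty$. Then
$$tG(t)\sim f_*(t):=\frac{\beta\,\kappa(1/t)}{2c^{3/2}\,\Gamma(1-\beta)}.$$
\end{prop}
\prf By (\ref{pb}), $\kappa$ is regularly varying at zero with index $\beta$. For $\rho=cG_2$ we have $1-\hat\rho=\hat G^2\kappa\sim\kappa/c$. Hence
$$\bar\rho(t)\sim\frac{\kappa(1/t)}{c\,\Gamma(1-\beta)}\asymp f_*(t).$$
Put $M(t)=\sup_{1\le s\le t}f(s)/f_*(s)$. As $G$ is integrable, $\rho(s)\le C\sup_{[s/2,s]}G$, and so $\rho^\sharp(t)\le CM(t)\bar\rho(t)/t$. Lemma \ref{srt} gives
\begin{equation}\label{Rloc}
R(t)=R_*(t)\big(1+o(M(t))\big),\qquad R_*(t)=\frac1{\Gamma(\beta)\,t\,\kappa(1/t)}.
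\end{equation}

By (\ref{key}), $f(t)=\int_{[0,t]}R(t-s)\nu(\dd s)$, where $\nu=\delta_0+k_1f\,\dd s$ has Laplace transform $\Psi'$. The rescaled measures $\nu(t\,\cdot)/\Psi'(1/t)$ have bounded total variation on $[0,1]$. They converge vaguely on $[0,\infty)$ to the measure $\nu_*$ with Laplace transform $z^{2\beta-1}$. This is clear if $\int|k_1|f<\infty$. Otherwise it is Karamata's Tauberian theorem, since the negative part of $\nu$ is finite. We have $\nu_*=\delta_0$ if $\beta=1/2$, and $\nu_*(\dd x)=x^{-2\beta}\dd x/\Gamma(1-2\beta)$ if $\beta<1/2$. In both cases
$$\int_{[0,1)}(1-x)^{\beta-1}\nu_*(\dd x)=\frac{\Gamma(\beta)}{\Gamma(1-\beta)},\qquad R_*(t)\Psi'(1/t)\sim\frac{\Gamma(1-\beta)}{\Gamma(\beta)}f_*(t).$$
The second relation uses $\Psi'(z)\sim2\beta\Psi(z)/z$ and $\kappa^2\sim4c^{3/2}\Psi$.

Fix $\eta\in(0,1/2)$. By (\ref{Rloc}) and the vague convergence,
$$\int_{[0,(1-\eta)t]}R(t-s)\nu(\dd s)=f_*(t)\big(I_\eta+o(M(t))\big),$$
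where $I_\eta\to1$ as $\eta\to0$. For the remaining times, $\hat R=1/\kappa$ gives $\int_0^{\eta t}R\sim\eta^\beta/(\Gamma(1+\beta)\kappa(1/t))$. So for large $t$,
$$\int_{(1-\eta)t}^tR(t-s)|k_1(s)|f(s)\,\dd s\le C\kappa(1/t)M(t)f_*(t)\int_0^{\eta t}R\le C\eta^\beta M(t)f_*(t),$$
with $C$ independent of $\eta$. We have obtained
$$|f(t)/f_*(t)-I_\eta|\le(C\eta^\beta+o(1))M(t).$$
One small value of $\eta$ shows that $M$ is bounded. Letting $t\to\infty$ and then $\eta\to0$ gives $f\sim f_*$.
\fin

\noindent{\bf Proof of Theorem \ref{non}, part 1).} Since $\omega$ is non-increasing, the integral condition implies $\omega(t)=o(t^{-1/2})$, and then $\int\omega^2<\infty$. By Lemma \ref{nondeg}, $\Psi(z)\ge z/C$. So $\hat R(z)\le Cz^{-1/2}$ for $z\le1$, and $\int_0^tR\le C\sqrt t$ for all $t$. By the monotonicity of $\omega$,
$$J(u):=\int_0^\infty\omega(u+s)R(s)\,\dd s\le C\int_0^\infty\omega(u+s)s^{-1/2}\,\dd s.$$
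Thus $J$ is bounded, and tends to zero at infinity by dominated convergence. Multiplying $f\le R+R*(\omega f)$ by $\omega$ and integrating, we get
$$\int_0^T\omega f\le J(0)+\int_0^TJ\omega f.$$
As $J\le1/2$ outside a compact set, $\int\omega f<\infty$. Therefore $\Psi'(0+)=D$ is finite, and it is positive by Lemma \ref{nondeg}. Then $\kappa(1/t)\sim2c^{3/4}\sqrt{D/t}$, and Proposition \ref{local} with $\beta=1/2$ gives the announced equivalent.

For the converse, suppose that $G(t)\sim Ct^{-3/2}$. Then $\hat G(0)-\hat G(z)\asymp\sqrt z$, and $\Psi(z)\asymp z$ by (\ref{psi}). Since $k_1(t)\ge0$ for large $t$, monotone convergence in (\ref{key}) shows that $\int k_1f<\infty$. This means that $\int_1^\infty k_1t^{-1/2}\dd t<\infty$.
\fin

\noindent{\bf Proof of parts 2) and 3).} Condition (\ref{long}) holds, with $\gamma=2a$. By Proposition \ref{rigid}, Proposition \ref{local} applies with $\beta=a$. If $a<1/2$, then $\kappa(1/t)\sim k_1(t)\Gamma(1-2a)/\Gamma(1-a)$, which gives part 2).

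If $a=1/2$, then $\Psi'$ is slowly varying and $m(t)=1+\int_0^tk_1f\sim\Psi'(1/t)\to\infty$. So $\kappa(1/t)\sim2c^{3/4}\sqrt{m(t)/t}$, and
$$f(t)\sim\frac{\sqrt{m(t)}}{2\sqrt\pi\,c^{3/4}\sqrt t},\qquad(\sqrt m)'=\frac{k_1f}{2\sqrt m}\sim\frac{k_1(t)}{4\sqrt\pi\,c^{3/4}\sqrt t}.$$
Integrating the second relation and substituting in the first gives part 3).
\fin

\begin{example}\label{ex1}\rm
There is a bounded positive kernel $k=c+O(1/t)$, $c>0$, for which $G(t)\asymp t^{-4}$.

Let $w(t)=(1+t)^{-4}$. Let $\mathcal B$ be the Banach space of continuous functions $h=h_\infty w+O((1+t)^{-5})$, with norm $|h_\infty|+\sup(1+t)^5|h-h_\infty w|$. Splitting the convolution integral at $t/2$ shows that convolution is a bounded bilinear map on $\mathcal B$. Put $e_0(t)=e^{-t}$ and $\mu=\e w$. For small $\e>0$, the series $G=e_0+\sum_{n\ge1}e_0*(e_0*\mu)^{*n}$ converges in $\mathcal B$. Moreover $G_\infty>0$, because $G\ge e_0*e_0*\mu$. Then $k=\mu/G=\e/G_\infty+O(1/t)$, and $H=e^tG$ solves (\ref{st}) with $\lc=1$. By Theorem \ref{non}, this $k$ is not a covariance.
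\end{example}

\subsection{Slowly varying covariances}

\noindent{\bf Proof of Theorem \ref{slow}.} By Proposition \ref{rigid0}, $\hat G(z)\sim k(1/z)^{-1/2}$ if $c=0$. If $c>0$, the same proposition gives
$$z\hat{\bar G}(z)=\hat G(0)-\hat G(z)\sim\frac{\kappa(z)}{2c^{3/2}}\sim\frac{k_1(1/z)}{2c^{3/2}}.$$
We conclude by Karamata's Tauberian theorem, together with the monotone density theorem in the second case.
\fin

\begin{example}\label{ex2}\rm
If $k$ is non-increasing and $k(t)\sim(\log t)^{-2}$, then $\int_0^tG\sim\log t$. It does not follow that $G(t)\sim1/t$.

Take such a $k$ which is constant on $[T_n/A_n,T_nA_n]$, where $A_n=(\log T_n)^4$ and $T_n\to\infty$ fast enough. Suppose that $f\to1$. By (\ref{key}), $\kappa(z)=k(T_n)+O(1/A_n)$ both for $z=1/T_n$ and for $z=2/T_n$. On the other hand $\hat G(z)\sim\log(1/z)$ and $\hat G(z)-\hat G(2z)\to\log2$. So the two values of $\kappa=\hat G^{-2}$ differ by a quantity of order $(\log T_n)^{-3}$, a contradiction.
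\end{example}

\end{document}
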